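\documentclass[fleqn,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=.9in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\def\R{\mathbb{R}}
\def\E{\mathrm{E}}
\def\Var{\mathrm{Var}}
\def\vol{\mathrm{vol}}
\def\Per{\mathrm{Per}}
\def\cut{\mathrm{cut}}
\def\tr{\mathrm{tr}\,}
\def\inter{\mathrm{int}\,}
\def\diam{\mathrm{diam}}
\def\TV{\mathrm{TV}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}

\begin{document}

\title{\Large\bf The mixing time of stochastic billiards on the boundary of a convex set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the warm-start mixing time of the lazy stochastic billiard on every convex body, up to universal constant factors.
It equals the largest eigenvalue of the covariance matrix, times the squared ratio of surface area to volume, divided by a logarithmic measure of flatness.
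The same formula holds without laziness unless the body is exponentially flat.
We also remove the warm start from the theorem of Dieker and Vempala for bodies of bounded curvature, and reduce its dependence on the curvature from quadratic to logarithmic.
Both results rest on a dimension-free reverse Crofton inequality.
\end{abstract}

\section{Introduction}
Uniform samples from the boundary of a convex body are used to detect nonredundant constraints and to explore metabolic networks \cite{Boender,JCTF}.
The standard way to produce them is the stochastic billiard, or running shake-and-bake, in which a particle crosses the body along chords and leaves each boundary point according to the cosine law.

\paragraph{Stochastic billiards.}
Let $K\subset\R^n$ have diameter $D$ and curvature at most $\cC$.
The main theorem of Dieker and Vempala \cite{DV} says that $O(\cC^2n^2D^2\log(M/\epsilon))$ steps bring the chain within $\epsilon$ of uniform, if the initial density is at most $M$.
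We improve it in three ways.
\begin{enumerate}
\item We find the order of the warm-start mixing time of {\em each individual} convex body, with no hypothesis on its boundary (Theorem~\ref{thm:warm}).
\item Under the hypotheses of \cite{DV}, we show that $O(\cC^2n^2D^2\log(1/\epsilon))$ steps suffice from {\em every} starting point.
For bodies of inradius $r$ and fixed $\epsilon$, this improves to $O((D/r)^2(n^2+n\log(\cC r)))$, and both terms are needed (Theorem~\ref{thm:cold} and Proposition~\ref{prop:sharp}).
\item We identify the ergodic flow out of every set $A\subseteq\partial K$: up to a universal factor, it is the least area of a surface in $K$ that separates $A$ from its complement (Theorem~\ref{thm:cut}).
\end{enumerate}

\paragraph{Related work.}
Geometric ergodicity is known for very general domains \cite{CPSV,Evans}.
The explicit rates in \cite{DV,Fetique} assume bounded curvature, and the recent paper \cite{JCTF} lists an explicit rate for polytopes as an open problem.
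Our flatness correction is a high-dimensional form of the logarithmic speed-up of a rarefied gas between parallel plates \cite{BGT}.

For hit-and-run in the interior, Kook and Vempala \cite{KV} bound the relaxation time by $n^2/r^2$ times the Poincar\'e constant, refining \cite{LV}.
We use the recent proof of the Kannan--Lov\'asz--Simonovits (KLS) conjecture on this constant by Bizeul, Klartag and Lehec \cite{BKL}, which builds on work of Song and Zhang; see also \cite{BK}.
With Klartag's earlier bound \cite{Klartag} in its place, our upper bounds lose a power of $\log n$.

We borrow several ideas.
Concave step-size functions come from \cite{LV}, and discarding small sets in a conductance argument from \cite{LS}.
Using the better expansion of small sets to remove the starting penalty follows \cite{GMT,KLM,LeeV}.
Mass transport was applied to trace inequalities in \cite{MV}, and the partial transport problem in Section~\ref{sec:cond} is that of \cite{CM}.

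\paragraph{Beyond bounded curvature.}
Nearby points on different facets of a polytope can have very different one-step distributions.
We therefore compare the chain with surfaces inside $K$.
This can be done by hand in the plane.
The ergodic flow in $\R^n$ is an average of the flows of planar sections, so the planar estimate can be integrated with no loss in the dimension.

\paragraph{Notation.}
Throughout, $K\subset\R^n$ is a convex body, $n\ge2$, and $c,C$ are positive universal constants that may change from line to line.
The body has volume $V$, surface area $S$, inradius $r$ and diameter $D$.
The largest eigenvalue of the covariance matrix of a uniform point of $K$ is $\lambda$.
We write $\sigma$ for surface measure, $\pi=\sigma/S$, and $n_x$ for the inward unit normal. Set
\[
h=\frac VS,\qquad T=\frac{\lambda}{h^2},\qquad
\alpha=\min_{|e|=1}\int|n_x\wedge e|\,d\pi(x),\qquad \Lambda=1+\log\frac1\alpha ,
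\]
where $|n_x\wedge e|$ is the sine of the angle between the two vectors.
Thus $\Lambda$ is bounded unless most normals are nearly parallel to one axis.
As in \cite{DV}, the curvature is at most $\cC$ if every boundary point lies on a ball of radius $1/\cC$ contained in $K$.

We use the following known facts.
First, $rS\le nV$, $r^2/(n+2)\le\lambda\le D^2$ and $D\le2(n+1)\sqrt\lambda$ \cite{KLS}.
The maximum of a log-concave density on $\R$ with variance $s^2$ lies between $1/(\sqrt{12}s)$ and $1/s$.
Put $\|v\|_K=\int|v\cdot n_x|\,d\pi(x)$.
Projections are at least as large as sections, so Cauchy's formula gives $\|v\|_K\ge|v|/\sqrt{3T}$.
Taking $v$ orthogonal to the minimizing axis shows that $1\ge\alpha\ge1/\sqrt{3T}$.
If $K_{-u}=\{z:z+uB^n\subseteq K\}$, then
\begin{equation}\label{eq:BM}
V-uS\le\vol(K_{-u})\le Ve^{-u/h},\qquad \vol(K\cap(K-uv))\le Ve^{-u\|v\|_K/(2h)} .
\end{equation}
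The upper bounds hold because both volumes are log-concave in $u$, with derivatives $-S$ and $-S\|v\|_K/2$ at $0$.

For $E\subseteq K$ of finite perimeter, $\Per(E)$ is its perimeter in $\inter K$ and $\tr E\subseteq\partial K$ is its trace.
There are smooth $g_k:\R^n\to[0,1]$ with $g_k\to1_E$ in $L^1(K)$, $g_k\to1_{\tr E}$ in $L^1(\sigma)$ and $\int_K|\nabla g_k|\to\Per(E)$ \cite[Ch.~3]{AFP}.

The KLS theorem \cite{BKL} states that a log-concave probability measure $\nu$ with covariance at most $\lambda I$ satisfies
\begin{equation}\label{eq:KLS}
\int|g-m|\,d\nu\le C\sqrt\lambda\int|\nabla g|\,d\nu
\end{equation}
for every locally Lipschitz $g$ with median $m$.
Consequently, the points at distance at least $R$ from a set of measure at least $1/4$ have measure at most $Ce^{-cR/\sqrt\lambda}$.

\section{Stochastic billiards and our main results}

Let $v$ be a standard Gaussian vector in $\R^n$, and let $\beta=1/\E(v_1)_+$.
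For $z\in K$, put $\tau^\pm=\max\{t\ge0:z\pm tv\in K\}$, $\tau=\tau^++\tau^-$ and $x^\pm=z\pm\tau^\pm v$. These are functions of $(z,v)$.

\begin{center}
\fbox{\begin{minipage}{.9\textwidth}
{\bf Stochastic billiard on $\partial K$}
\begin{enumerate}
\item At $x$, draw a velocity $v$ from the Gaussian law weighted by $\beta(v\cdot n_x)_+$.
\item Move to $x^+(x,v)$ and repeat.
\end{enumerate}
\end{minipage}}
\end{center}
The direction of the velocity has the cosine law, and the one-step distribution is
\begin{equation}\label{eq:kernel}
P_x(dy)=\frac{\cos\phi_{xy}\cos\phi_{yx}}{\vol(B^{n-1})\,|x-y|^{n-1}}\,\sigma(dy),
\end{equation}
where $\phi_{xy}$ is the angle between $y-x$ and $n_x$.
The chain is started at a point with a unique normal, and almost surely it visits only such points.
Let $\mu_K(dx,dy)=\sigma(dx)P_x(dy)$. The map $(x,t)\mapsto x+tv$ has Jacobian $v\cdot n_x$, so
\begin{equation}\label{eq:edge}
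\mu_K(F)=\beta\int_K\E\left[\frac{F(x^-,x^+)}{\tau}\right]dz .
\end{equation}
In particular $\mu_K$ is symmetric, and $P$ is reversible with respect to $\pi$.

Let $Q_k$ be the law after $k$ steps.
Write $t(M,\epsilon)$ for the least $k$ such that $\|Q_k-\pi\|_\TV\le\epsilon$ for all $Q_0\le M\pi$, and $\bar t(M,\epsilon)$ for the same quantity for the lazy chain $(I+P)/2$.

\begin{theorem}\label{thm:warm}
For every convex body, every $M\ge12$ and every $0<\epsilon\le1/4$,
\[
c\,\frac T\Lambda\le\bar t(M,\epsilon)\le C\,\frac T\Lambda\log^3\frac M\epsilon,
\qquad
c\,\frac T\Lambda\le t(M,\epsilon)\le C\,\frac{T}{\min(\Lambda,n)}\log^3\frac M\epsilon .
\]
\end{theorem}

For fixed $M$ and $\epsilon$, the order of $\bar t$ is therefore $n$ for a ball, $n^2$ for a cube or a regular simplex, and $L^2/\log(2L/n)$ for the plate $[0,1]\times[0,L]^{n-1}$ with $L\ge n$.
In the last example, a bound of the form $n^2\lambda/r^2$ would give $n^2L^2$.

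When $\Lambda$ is much larger than $n$, the theorem does not determine the order of $t$.
In that range $t$ can be much larger than $\bar t$, because the chain is nearly periodic.
In a rhombus with diagonals $1$ and $\kappa\ll1$, a step fails to cross the long diagonal with probability $O(\kappa^2)$.
Hence $t$ has order $T\asymp\kappa^{-2}$, while $\bar t$ has order $T/\log T$.

Our second theorem concerns poor starting distributions. Their cost is additive, and no laziness is needed.

\begin{theorem}\label{thm:cold}
Let $0<\epsilon\le1/4$. We have $\|Q_k-\pi\|_\TV\le\epsilon$ for
\[
k\ge C\left(\frac{n^2\sqrt\lambda\,D}{r^2}\log\frac1\epsilon+\frac{D^2}{r^2}\,W\right)
\]
in each of the following cases:
\begin{enumerate}
\item[(a)] $Q_0\le M\pi$, and $W=\log M$;
\item[(b)] the starting point lies on a ball of radius $\rho$ contained in $K$, and $W=n\log(nD/\rho)$;
\item[(c)] the curvature is at most $\cC$, $Q_0$ is arbitrary, and $W=n\log(\cC r)$.
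\end{enumerate}
In case (c), since $\cC r\ge1$, it suffices in particular that $k\ge C\cC^2n^2D^2\log(1/\epsilon)$.
\end{theorem}

The upper bounds come from a description of the flow $\mu_K(A\times A^c)$. Define
\[
\cut(A)=\inf_{E\subseteq K}\big\{\Per(E)+\sigma(A\triangle\tr E)\big\}.
\]
This is the least area of a separating surface, where the surface may run along $\partial K$.
For a unit vector $e$, let $\mu_K^e\le\mu_K$ be the symmetric measure obtained by inserting $1\{|v\cdot e|\ge\eta_0\}$ into the expectation in (\ref{eq:edge}).
Here $\eta_0>0$ is a universal constant, fixed in Section~\ref{sec:plane}.

\begin{theorem}\label{thm:cut}
For every convex body, every Borel set $A\subseteq\partial K$ and every unit vector $e$,
\[
\mu_K(A\times A^c)\le\cut(A)\le C\mu_K^e(A\times A^c).
\]
\end{theorem}

The first inequality is a form of Crofton's formula. The second turns the next proposition into conductance bounds.

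\begin{prop}\label{prop:cond}
Let $a=\pi(A)\in(0,1/2]$ and $\theta=a^{-1/n}-1$. Then $\cut(A)\ge c\varphi\,\sigma(A)$, where $\varphi$ is any of
\begin{equation}\label{eq:phis}
\frac{h}{\min(D,\sqrt\lambda\log(1/a))},\qquad \frac r{n\sqrt\lambda},\qquad \frac rD\min(1,\theta),\qquad \min\Big(1,\frac\theta{\cC D}\Big).
\end{equation}
Only the last choice requires curvature at most $\cC$.
\end{prop}

We prove the lower bounds in the rest of this section.

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:warm}]
Both times are at least $1$, so assume $T\ge10^4$. Let $e$ be a unit eigenvector for $\lambda$, and put $f(x)=x\cdot e$.

We first bound the mean square step of $f$.
For $0<\eta\le1/2$, Jensen's inequality with respect to $\pi$ gives $\E[(v\cdot e)^2\|v\|_K^{\eta-1}]\le C/\eta$.
If $\Pi$ projects onto the plane spanned by $n_x$ and $n_y$, then $|v\cdot n_x|+|v\cdot n_y|\ge|n_x\wedge n_y|\,|\Pi v|$.
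The measure $|n_x\wedge n_y|\,d\pi(x)\,d\pi(y)$ has mass at least $\alpha$, and Jensen's inequality for its normalization gives $\E[(v\cdot e)^2\|v\|_K^{-3/2}]\le C\alpha^{-3/2}$.
By H\"older's inequality with $\eta=1/(2\Lambda)$,
\[
\E[(v\cdot e)^2/\|v\|_K]\le(C/\eta)(C\alpha^{-3/2})^{2\eta}\le C\Lambda .
\]
By (\ref{eq:BM}), the average of $\tau$ over $z\in K$ is at most $4h/\|v\|_K$.
So (\ref{eq:edge}) shows that the stationary chain has $\E(f(X_1)-f(X_0))^2\le Ch^2\Lambda$.
Since $1-u^k\le k(1-u)$ on $[-1,1]$, the spectral theorem gives
\begin{equation}\label{eq:spread}
\E(f(X_k)-f(X_0))^2\le Ckh^2\Lambda ,
\end{equation}
and the same holds for the lazy chain.

Let $m_1<m_2$ be such that $K\cap\{f\le m_1\}$ and $K\cap\{f\ge m_2\}$ each have volume $V/3$. Then $m_2-m_1\ge\sqrt\lambda/3$.
If $S'$ is the surface area of either piece, (\ref{eq:BM}) gives $V/3-2hS'\le\vol(K_{-2h})\le e^{-2}V$, so $S'\ge0.098S$.
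The cutting face has area at most $V/\sqrt\lambda\le S/100$. Thus each piece meets $\partial K$ in $\pi$-measure at least $1/12$.

By symmetry we may assume that $H=\{f\le(m_1+m_2)/2\}$ has $\pi(H)\ge1/2$. Start from $\pi$ conditioned on $\{f\ge m_2\}$.
Markov's inequality and (\ref{eq:spread}) give $Q_k(H)\le Ck\Lambda/T$, which is less than $1/4$ for $k<cT/\Lambda$.
\end{proof}

The next proposition shows that the worst-case bound from Theorem~\ref{thm:cold}(c) and the exponent $3$ in Theorem~\ref{thm:warm} are optimal.

\begin{prop}\label{prop:sharp}
(i) Let $n\ge10$, $D\ge Cr$ and $0\le\log(\cC r)\le2^n$. There are a body with inradius $r$, diameter $D$ and curvature at most $\cC$, and a starting point, such that
\[
\|Q_k-\pi\|_\TV>1/4\quad\text{for } k\le c(D/r)^2(n^2+n\log(\cC r)).
\]
(ii) For every large $M$, there is a body for which $t(M,1/4)$ and $\bar t(M,1/4)$ are at least $cT\log^3M$.
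\end{prop}
\begin{proof}
Consider the billiard in the cone $\{(t,y)\in\R\times\R^{m-1}:|y|\le\kappa t\}$, where $m\ge10$ and $\kappa$ is less than a small constant.
Call a step with velocity $(v_1,v')$ regular if $8\kappa|v_1|\le|v'|$.
Irregular velocities have Gaussian measure at most $(8\kappa)^{m-1}$.
By Cauchy--Schwarz, a step is irregular with probability at most $C(8\kappa)^{(m-1)/2}\le\kappa^34^{-m}$.
On a regular step,
\[
\tau=\frac{2\kappa t\sqrt{1+\kappa^2}\,(v\cdot n_x)}{|v'|^2-\kappa^2v_1^2}\qquad\text{and}\qquad|\tau v_1|\le 2t/7 .
\]
The increments of $\log t$ are independent and identically distributed.
Let $Z$ be an increment, replaced by $0$ if it is infinite or exceeds $1$ in absolute value. The estimates above give $\E Z^2\le C\kappa^2/m^2$.
Surface measure has density proportional to $e^{(m-1)u}$ in $u=\log t$.
By reversibility the law $\nu$ of $Z$ satisfies $\nu(du)=e^{(m-1)u}\nu(-du)$, and hence $0\le\E Z\le m\E Z^2$.
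Kolmogorov's inequality now gives the following statement.
\begin{quote}
$(*)$ If $1\le L\le2^m/\kappa$, then with probability at least $0.9$ the first $cmL/\kappa^2$ steps are regular and keep $\log t$ within $L$ of its initial value.
\end{quote}

For (i), suppose first that $\log(\cC r)\ge n$. Take the convex hull of two balls of radii $1/\cC$ and $r$, placed so that the diameter is $D$.
Its lateral surface is the part $t_1\le t\le\cC rt_1$ of a cone with $\kappa\le Cr/D$.
Start at the geometric midpoint and apply $(*)$ with $L=\log(\cC r)/4$. The chain stays in a set of measure at most $1/2$.

If $\log(\cC r)<n$, take both radii equal to $r$, as in the cylinder example of \cite{DV}.
On the cylinder $\tau=2r(v\cdot n_x)/|v'|^2$, so the axial steps are centered and have variance at most $Cr^2/n^2$.
With probability $0.9$, the chain stays within $D/8$ of the middle for $cn^2D^2/r^2$ steps.

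For (ii), fix a large integer $j$, take $\kappa$ small in terms of $j$, and let
\[
K=\{(t,y,z)\in[0,1]\times\R^9\times\R^j:\ |y|\le\kappa t,\ \|z\|_\infty\le(1+t)/j\}.
\]
The covariance matrix is diagonal and $t$ has density proportional to $t^9(1+t)^j$, so $\lambda\le C/j^2$.
As $\kappa\to0$, the wall $|y|=\kappa t$ carries almost all of $\pi$, and $h\ge c\kappa$. Thus $T\le C/(j\kappa)^2$.
Start uniformly on the part of this wall where $e^{-2j}\le t\le e^{1-2j}$ and $\|z\|_\infty\le1/(2j)$. This law is at most $e^{Cj}\pi$.

Until another wall is hit, $(t,y)$ performs the cone billiard with $m=10$, and $z$ is a martingale with conditionally Gaussian increments of covariance $\tau^2I$.
By $(*)$ with $L=j-1$, with probability $0.9$ we have $t\le e^{-j}$ for $cj/\kappa^2$ regular steps.
The martingale formed by these steps has total variance at most $Cj^2e^{-2j}$.
By Doob's inequality, it reaches a wall with probability at most $0.1$.
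Since $\pi(t\le e^{-j})\le1/2$, both mixing times are at least $cj/\kappa^2\ge cTj^3$. Take $j=\lfloor c\log M\rfloor$.
\end{proof}

\section{Single step analysis}

In this section we prove Theorem~\ref{thm:cut} and a lemma that controls periodicity. Both are obtained by averaging planar statements.

\subsection{Planar sections}\label{sec:plane}

For a planar convex body $\Omega$, formula (\ref{eq:kernel}) reads
\begin{equation}\label{eq:planarkernel}
\mu_\Omega(dx,dy)=\frac{|dx\wedge(y-x)|\,|dy\wedge(y-x)|}{2|x-y|^3}.
\end{equation}
A linear map with singular values $s_1\ge s_2$ therefore multiplies $\mu_\Omega$ by a factor between $s_2^2/s_1$ and $s_1^2/s_2$.

\begin{lemma}\label{lem:plane}
There is a universal $\eta_1>0$ with the following property.
Fix $\zeta\in\R^2\setminus\{0\}$, and discard the chords of $\Omega$ whose unit direction $\vartheta$ has $|\vartheta\cdot\zeta|<\eta_1|\zeta|$.
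For a bounded function $f$ on $\partial\Omega$, let $\cD_\Omega$ be the $\mu_\Omega$-integral of $|f(x)-f(y)|$ over the remaining chords.
Then there is a function $g$ on $\Omega$, locally Lipschitz away from two boundary points, with
\[
\int_\Omega|\nabla g|+\int_{\partial\Omega}|g-f|\le C\cD_\Omega .
\]
\end{lemma}
\begin{proof}
By a similarity, make $[0,1]\times\{0\}$ a diameter. Then compress vertically by a small universal factor $\eta$.
This changes both sides, and the angle of the discarded sector, by bounded factors. We choose $\eta$ first and $\eta_1$ afterwards.
Now $\Omega=\{(t,y):0\le t\le1,\ \ell(t)\le y\le u(t)\}$, where $\ell\le0\le u$, and $w=u-\ell\le\eta$ is concave.

{\bf The middle part.}
The set $J=\{t\in(0,1):w(t)\le\min(t,1-t)\}$ is an interval containing $[\eta,1-\eta]$.
By convexity, $|u'|+|\ell'|\le w/\min(t,1-t)\le1$ on $J$.
Divide $J$ into consecutive intervals $I_j$, possibly infinitely many, with $1/40\le\int_{I_j}dt/w\le1/20$.
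On $I=I_j\cup I_{j+1}$, the function $\log w$ varies by at most $1/10$, and $cw\le|I_j|,|I_{j+1}|\le|I|\le w/4$.
For $x=(t,u(t))$ and $y=(t',\ell(t'))$ with $t,t'\in I$, formula (\ref{eq:planarkernel}) gives
\[
\mu_\Omega(dx,dy)\ge\frac{(w/2)^2}{2(2w)^3}\,dt\,dt'=\frac{dt\,dt'}{64w}.
\]
From any boundary point, the discarded chords have probability at most $C\eta_1$.
For small $\eta_1$ they therefore occupy at most a quarter of each row and each column of $I\times I$.

Write $f_u(t)=f(t,u(t))$ and $f_\ell(t)=f(t,\ell(t))$, and let $\Delta_j$ be the contribution of these pairs $(x,y)$ to $\cD_\Omega$.
Any two lower points over $I$ are both joined, by remaining chords, to at least half of the upper points. The triangle inequality gives
\[
\iint_{I\times I}|f_\ell(t)-f_\ell(t')|\,dt\,dt'\le C|I|\Delta_j .
\]
Each upper point is also joined to at least half of the lower points.
So if $m_j$ is the mean of $f_\ell$ on $I_j$, then
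\[
\int_I\big(|f_u-m_j|+|f_\ell-m_j|\big)\,dt+|I|\,|m_{j+1}-m_j|\le C\Delta_j .
\]
Let $g$ be the function of $t$ that equals $m_j$ at the midpoint of $I_j$ and is linear between midpoints.
Extend it as a constant beyond the first and last midpoints, if these exist. Summing over $j$ gives
\begin{equation}\label{eq:middle}
\int_\Omega|\nabla g|+\int_{\partial\Omega\cap\{t\in J\}}|g-f|\le C\cD_\Omega .
\end{equation}

{\bf The ends.}
Suppose that $t_0=\inf J>0$, so that $w(t_0)=t_0$.
Concavity gives $w\le2t_0$ on $[0,2t_0]$ and $w\ge t_0/2$ on $[t_0,1/2]$.
Let $\Sigma$ and $\Sigma'$ be the parts of $\partial\Omega$ over $[0,t_0)$ and $[t_0,1/2]$. The length of $\Sigma$ is at most $Ct_0$.

Seen from $x\in\Sigma$, the vertical chord at $2t_0$ subtends an angle bounded below independently of $\eta$.
The vertical chord at $1/2$ subtends an angle of at most $4\eta$.
A ray that crosses the first but not the second ends in $\Sigma'$.
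So for small $\eta$ and $\eta_1$, a step from $x$ follows a remaining chord to $\Sigma'$ with probability at least $c$.
For $x\in\Sigma$ and $y\in\Sigma'$,
\[
|f(x)-g(x)|\le|f(x)-f(y)|+|f(y)-g(y)|+\frac2{t_0}\int_\Omega|\nabla g| .
\]
Integrate over the remaining chords in $\Sigma\times\Sigma'$. The marginals of $\mu_\Omega$ are arc length, so (\ref{eq:middle}) gives $\int_\Sigma|f-g|\le C\cD_\Omega$.
The other end is treated in the same way.
\end{proof}

We now set up the averaging. Let $v'$ be an independent copy of $v$, and let $\Gamma$ be the $n\times2$ matrix with columns $v,v'$.
For $q$ orthogonal to both columns, consider the section $\Omega=\{a\in\R^2:q+\Gamma a\in K\}$.
We identify $a$ with $q+\Gamma a$, so that $v,v'$ become the coordinate vectors $e_1,e_2$.
Let $\mathfrak m$ be the measure $\sqrt{\det\Gamma^T\Gamma}\,dq\,\Pr(d\Gamma)$ on sections. By Fubini's theorem, for $G\ge0$,
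\begin{equation}\label{eq:fubini}
\int_K\E\,G(z,\Gamma)\,dz=\int\!\!\int_\Omega G(q+\Gamma a,\Gamma)\,da\,d\mathfrak m .
\end{equation}
In the plane, $\mu_\Omega(F)=\frac12\int_{S^1}\int_\Omega F(x^-,x^+)\,\tau(a,\vartheta)^{-1}da\,d\vartheta$.
For each unit vector $\vartheta$, the vector $\Gamma\vartheta$ is standard Gaussian. So (\ref{eq:edge}) and (\ref{eq:fubini}) give, with a universal $c_0>0$,
\begin{equation}\label{eq:average}
\int\mu_\Omega\,d\mathfrak m=c_0\,\mu_K .
\end{equation}
Take $\zeta=\Gamma^Te$ in Lemma~\ref{lem:plane}, and set $\eta_0=\eta_1/100$.
If $|v'\cdot e|\ge1/100$, every remaining direction has $|\Gamma\vartheta\cdot e|\ge\eta_0$. The same computation then gives
\begin{equation}\label{eq:averageD}
\int_{|v'\cdot e|\ge1/100}\cD_\Omega\,d\mathfrak m\le c_0\,\mu_K^e(|f(x)-f(y)|).
\end{equation}

\subsection{Step size and overlap}

For $z\in K$ and $u>0$, let $p(z,u)=\Pr(z+uv\in K)$. This is continuous and nonincreasing in $u$.
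Comparing shifted Gaussians shows that $|p(z,u)-p(y,u)|\le|z-y|/(2u)$.

\begin{lemma}\label{lem:step}
There is a concave, $16$-Lipschitz function $s$ on $\R^n$ that is positive on $\inter K$ and at boundary points with a unique normal, and satisfies
\[
p(z,s(z))\le\tfrac1{16}\ \text{ for }z\in\inter K,\qquad p(z,s(z))\ge\tfrac1{32}\ \text{ for }z\in K\text{ with }s(z)>0 .
\]
\end{lemma}
\begin{proof}
On $\inter K$, let $s_0(y)=\max\{u:p(y,u)\ge1/16\}$. This function is positive and bounded.
If $(y,u)$ is a convex combination of $(y_1,u_1)$ and $(y_2,u_2)$, then $(K-y)/u$ is a convex combination of the sets $(K-y_i)/u_i$.
Gaussian measure is log-concave, so $s_0$ is concave. Define
\[
s(z)=\sup_{y\in\inter K}\big(s_0(y)-16|y-z|\big).
\]
This is concave, $16$-Lipschitz and at least $s_0$, which gives the first inequality.
If $u=s_0(y)-16|y-z|>0$, then $p(z,u)\ge p(z,s_0(y))\ge1/16-1/32$. Letting $u$ increase to $s(z)$ gives the second.

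At a boundary point $x$ with a unique normal, $p(x,u)\to1/2$ as $u\to0$. Hence $s_0$ is bounded away from zero near $x$, and $s(x)>0$.
\end{proof}

For $z\in K$ with $s(z)>0$, put
\[
Y_z=z+\xi s(z)v,\qquad N(z)=\{y\in\inter K:\ s(z)/50\le s(y)\le50s(z)\},
\]
where $\xi$ is uniform on $[0,1/2]$ and independent of $v$.

\begin{lemma}\label{lem:overlap}
There is a universal $\eta_2>0$ such that, if $z,z'\in K$, $s(z)>0$ and $|z-z'|\le\eta_2s(z)$, then for any disjoint sets $L_0,L_1$,
\[
\Pr(Y_z\in N(z)\setminus L_1)+\Pr(Y_{z'}\in N(z')\setminus L_0)>1/100 .
\]
\end{lemma}
\begin{proof}
For $\eta_2\le1/32$, the set $N'=\{y\in\inter K:s(z)/2\le s(y)\le25s(z)\}$ lies in $N(z)\cap N(z')$.
With probability at least $1/32$ we have $z+s(z)v\in\inter K$. In that case $Y_z\in\inter K$, and $s(Y_z)\ge s(z)/2$ by concavity.
If $\gamma$ is a supergradient of $s$ at $z$, then $s(Y_z)\le s(z)(1+\xi\gamma\cdot v)$.
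Since $|\gamma|\le16$, this exceeds $25s(z)$ with probability at most $\Pr(v_1>3)<1/64$. Thus $\Pr(Y_z\in N')\ge1/64$.

By changing first the scale and then the center, we bound the total variation distance between $Y_z$ and $Y_{z'}$ by $16\eta_2+\E\min(1,\eta_2/\xi)$.
This is at most $1/256$ for small $\eta_2$. The sum in the lemma is then at least $1/64-1/256$.
\end{proof}

\subsection{Construction of a separating surface}

\begin{proof}[Proof of Theorem~\ref{thm:cut}]
Let $f=1_A$. For smooth $g$, integration along chords in (\ref{eq:edge}) gives
\[
2\mu_K(A\times A^c)\le\beta\int_K\E|\nabla g\cdot v|+2\int|g-f|\,d\sigma=2\int_K|\nabla g|+2\int|g-f|\,d\sigma .
\]
Approximating $1_E$ by such functions proves the first inequality.

For the second, write $\cD=\mu_K^e(|f(x)-f(y)|)$ and $F(z,v)=f(x^+(z,v))$.
Call $v$ {\em good} at $z\in\inter K$ if $\tau(z,v)\le2s(z)$ and $|v\cdot e|\ge1/100$.
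By Lemma~\ref{lem:step}, this has probability at least $0.86$. For $i=0,1$, let
\[
L_i=\{z\in\inter K:\Pr(v\text{ is good at }z,\ F(z,v)=i)\ge3/4\},\qquad U=\inter K\setminus(L_0\cup L_1).
\]
The sets $L_0$ and $L_1$ are disjoint. Let $B_i(z)$ be the event $\{Y_z\in N(z)\setminus L_i\}$.

\begin{claim}\label{claim}
Each of the following quantities is at most $C\cD$:
\[
J_1=\int_U\frac{dz}{s(z)},\qquad
J_2=\sum_{i=0,1}\int_{L_i}\frac{\Pr(B_i(z))}{s(z)}\,dz,\qquad
J_3=\int_{\partial K}\E[(v\cdot n_x)_+;B_{f(x)}(x)]\,d\sigma .
\]
\end{claim}

In each case we reduce to an integral of the form (\ref{eq:fubini}), whose integrand vanishes unless $|v'\cdot e|\ge1/100$.
By (\ref{eq:averageD}), it is enough to bound the integral over a single section by $C\cD_\Omega$.
Fix a section and take $g$ from Lemma~\ref{lem:plane}. (No measurable selection of $g$ is needed.)

Let $H_i(a)$ be the variation of $g$ along the chord through $a$ in direction $e_i$, plus the values of $|g-f|$ at its two ends.
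If $\omega\ge0$ has integral at most $1$ along each chord in direction $e_i$, then
\begin{equation}\label{eq:weight}
\int_\Omega\omega H_i\le C\cD_\Omega .
\end{equation}
Put $\delta_i(a)=|F(a,e_i)-g(a)|$ if $e_i$ is good at $a$, and $\delta_i(a)=0$ otherwise.
Then $\delta_i/s\le2H_i/\tau(\cdot,e_i)$, and (\ref{eq:weight}) gives
\begin{equation}\label{eq:delta}
\int_\Omega\delta_i/s\le C\cD_\Omega .
\end{equation}

{\bf The integral $J_1$.}
At $z\in U$, each value of $F$ is taken by a good vector with probability at least $1/10$.
So with probability at least $1/50$, both $v$ and $v'$ are good and $F(z,v)\ne F(z,v')$.
In a section, the indicator of this event is at most $\delta_1+\delta_2$. Now use (\ref{eq:delta}).

{\bf The integral $J_2$.}
For any $\psi\ge0$ and any fixed $v$, the substitution $y=z+uv$ gives
\begin{equation}\label{eq:shift}
\int\frac{dz}{s(z)^2}\int_0^{s(z)/2}(\psi1_{N(z)})(z+uv)\,du\le C\int\frac{\psi(y)}{s(y)}\,dy,
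\end{equation}
because $u\le25s(y)$ and $s(z)\ge s(y)/50$. This holds in $K$ and in each section.
Taking $\psi=1_U$ shows that the case $Y_z\in U$ contributes at most $CJ_1$.

Otherwise $z\in L_i$ and $Y_z\in L_{1-i}$.
With conditional probability at least $1/2$, the vector $v'$ is then good at both points and $F(z,v')\ne F(Y_z,v')$.
So in a section we must bound
\[
\int_\Omega\frac{da}{s(a)^2}\int_0^{s(a)/2}1_{N(a)}(a')\,\big(\delta_2(a)+|g(a)-g(a')|+\delta_2(a')\big)\,du,\qquad a'=a+ue_1 .
\]
The first and last terms are covered by (\ref{eq:delta}) and (\ref{eq:shift}).

For the middle term, use $|g(a)-g(a')|\le\int_0^u|\partial_1g(a+te_1)|\,dt$ and substitute $b=a+te_1$.
After integrating out $u$, the coefficient of $|\partial_1g(b)|$ is at most $\int dt/s(b-te_1)$, taken over the values of $t$ that occur.
Suppose that $t^*$ occurs, with endpoints $a,a'$.
By concavity, $s\ge s(a)/50\ge t^*/50$ on $[a,a']$, and hence $\int_0^{t^*}dt/s(b-te_1)\le50$.
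The middle term is thus at most $50\int_\Omega|\nabla g|$.

{\bf The integral $J_3$.}
Substitute $y=x+uv$, so that $x=x^-(y,v)$. This gives
\[
J_3=\int_K\E\big[\omega(y,v);\ y\notin L_{f(x^-)}\big]\,dy,\qquad
\omega=\frac2{s(x^-)}\,1\{\tau^-\le s(x^-)/2,\ y\in N(x^-)\}.
\]
The weight $\omega$ is at most $100/s(y)$, and its integral along each chord in direction $v$ is at most $1$.
The points $y\in U$ contribute at most $100J_1$.
If $y\in L_{1-f(x^-)}$, then with probability at least $3/4$ the vector $v'$ is good at $y$ and $F(y,v')\ne f(x^-)$.
In a section, the indicator of this event is at most $\delta_2+H_1$. Now (\ref{eq:weight}) and (\ref{eq:delta}) complete the proof of Claim~\ref{claim}.

{\bf The surface.}
Let $Z_i=\{z\in K:s(z)>0,\ \Pr(B_i(z))\le1/200\}$.
For almost every $x\in\partial K$, the event $B_i(x)$ forces $v\cdot n_x>0$.
If $x\notin Z_i$, it follows that $\E[(v\cdot n_x)_+;B_i(x)]\ge c$. The claim therefore gives
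\[
\int_{K\setminus(Z_0\cup Z_1)}\frac{dz}{s(z)}+\sigma\{x:x\notin Z_{f(x)}\}\le C\cD .
\]
On $K\cap\{s>0\}$, define $G(z)=\min\{1,\mathrm{dist}(z,Z_0)/(\eta_2s(z))\}$, with $G=1$ if $Z_0$ is empty.
This function is locally Lipschitz, and $|\nabla G|\le C/s$.
It vanishes on $Z_0$, and by Lemma~\ref{lem:overlap} it equals $1$ on $Z_1$.
Its gradient therefore vanishes almost everywhere on $Z_0\cup Z_1$. By the coarea formula,
\[
\cut(A)\le\int_0^1\big(\Per\{G>t\}+\sigma(A\triangle\tr\{G>t\})\big)\,dt=\int_K|\nabla G|+\int|G-f|\,d\sigma\le C\cD .\qedhere
\]
\end{proof}

\subsection{Periodicity}

With inner products in $L^2(\pi)$, write $\cE(f)=\langle f,(I-P)f\rangle$ and $\cE^+(f)=\langle f,(I+P)f\rangle$.
These are the integrals of $(f(x)-f(y))^2$ and $(f(x)+f(y))^2$ against $\mu_K/(2S)$.

\begin{lemma}\label{lem:period}
There is a function $\psi:\partial K\to[0,1]$ such that $\int\psi\,d\pi\ge c$ and $\int\psi f^2d\pi\le C(T/n)\,\cE^+(f)$ for all $f$.
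\end{lemma}
\begin{proof}
For a planar body $\Omega$, let $w$ be the ratio of its area to its perimeter. We first show that
\begin{equation}\label{eq:planarodd}
\mu_\Omega\big((f(x)+f(y))^2\big)\ge c\Big(\frac w{\diam(\Omega)}\Big)^2\int_{\partial\Omega}f^2 .
\end{equation}
Suppose that $B^2\subseteq\Omega\subseteq2B^2$, and parametrize the boundary by the polar angle $\vartheta$. Arc length lies between $d\vartheta$ and $4\,d\vartheta$.
If two angles are within $1/4$ of being opposite, their chord passes within $1/4$ of the origin.
On such pairs, (\ref{eq:planarkernel}) gives $\mu_\Omega\ge c\,d\vartheta\,d\vartheta'$.
Since $\int_{-1/4}^{1/4}|1+(-1)^je^{iju}|^2du\ge c$ for every integer $j$, Parseval's identity bounds the left side below by $c\int_{\partial\Omega}f^2$.
By John's theorem, any $\Omega$ is an affine image of such a body, with singular values $s_1\le\diam(\Omega)$ and $s_2\ge cw$.
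The map multiplies $\mu_\Omega$ by at least $s_2^2/s_1$ and arc length by at most $s_1$. This proves (\ref{eq:planarodd}).

Now draw the section through a uniform point $z\in K$. Its law is $\mathrm{area}(\Omega)\,d\mathfrak m/V$, and $z$ is conditionally uniform in it. We need three estimates.
\begin{enumerate}
\item By (\ref{eq:average}), $\E(1/w)=c_0/h$.
\item At least half of $\Omega$ is at distance at least $w/2$ from $\partial\Omega$. By (\ref{eq:BM}) and Jensen's inequality,
\[
\Pr(w>2u)\le2\Pr(\tau^+>u)\le2\,\E\big(u\|v\|_K/(2h)\big)^{-1/2}\le C\sqrt{h/u}.
\]
\item If $z'$ is a second, conditionally independent, uniform point of the section, then $\E|z-z'|^2\le4\lambda$, since conditioning reduces the variance in each of the two directions.
Two uniform points of $\Omega$ have mean square distance at least $c\,\diam(\Omega)^2$.
So the least singular value $s_{\min}$ of $\Gamma$ satisfies $\E[s_{\min}^2\diam(\Omega)^2]\le C\lambda$.
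Also $s_{\min}^2\ge cn$ with probability at least $0.9$.
\end{enumerate}
Hence the family $\mathcal G$ of sections with $ch\le w\le Ch$ and $\diam(\Omega)^2\le C\lambda/n$ has probability at least $1/2$.
Let $\psi\,d\sigma$ be the first marginal of $c_0^{-1}\int_{\mathcal G}\mu_\Omega\,d\mathfrak m$.
Then $\psi\le1$ by (\ref{eq:average}), and $\int\psi\,d\sigma=c_0^{-1}V\,\E[1/w;\mathcal G]\ge cS$.
Integrating (\ref{eq:planarodd}) over $\mathcal G$ gives the stated inequality.
\end{proof}

\section{Conductance}\label{sec:cond}

Proposition~\ref{prop:cond} follows from an isoperimetric inequality that compares the perimeter of a set with its trace.

\begin{lemma}\label{lem:iso}
Let $0<a\le1/2$, and suppose that $\vol(E)\le V/2$ and $\pi(\tr E)\ge a/2$. Then $\Per(E)\ge c\varphi\,aS$ for each $\varphi$ in (\ref{eq:phis}).
\end{lemma}
\begin{proof}
We use McCann's interpolation inequality \cite{McCann}.
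Let $\gamma$ be an optimal coupling, for quadratic cost, of densities $\rho_0\le1$ and $\rho_1\le\omega\le1$ of equal mass on $K$.
Then the image of $\gamma$ under $(x,y)\mapsto(1-t)x+ty$ has density $\rho_t\le(1-t+t\omega^{-1/n})^{-n}\le1$.
Suppose that $\gamma$ moves no point by more than $R$.
Differentiating $\int g\rho_t$ for smooth $g$ and then approximating $1_E$, we get
\begin{equation}\label{eq:transport}
\int_E(\rho_0-\rho_t)\le tR\,\Per(E).
\end{equation}

{\bf The first bound.}
Let $F=K_{-h/4}$, which has volume at least $3V/4$.
Among measures on $K\times K$ with marginal densities $\rho_0\le1_E$ and $\rho_1\le1_F$, choose $\gamma$ to maximize $\int(R^2-|x-y|^2)\,d\gamma$.
A maximizer exists by compactness. It is an optimal coupling of its marginals, and it moves no point by more than $R$.

The supports of $1_E-\rho_0$ and $1_F-\rho_1$ are at distance at least $R$, since otherwise more mass could be added to $\gamma$ at a profit.
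The second of these densities has mass at least $V/4$.
By the KLS theorem, the mass $m$ of the first is at most $CVe^{-cR/\sqrt\lambda}$, and clearly $m=0$ if $R>D$.
We can thus take $R=C\min(D,\sqrt\lambda\log(1/a))$ and have $m\le a^2V/32$.
The density $\rho_a$ is supported in $K_{-u}$, where $u=ah/4$. With $O=K\setminus K_{-u}$, inequality (\ref{eq:transport}) gives
\begin{equation}\label{eq:collar}
\vol(E\cap O)\le aR\,\Per(E)+a^2V/32 .
\end{equation}

For smooth $g\ge0$ we have $\int_Og\le u\int_{\partial K}g+u\int_K|\nabla g|$.
For a polytope, this follows by integrating along the normal segments that join the points of $O$ to their nearest facets. The general case follows by approximation.
Apply this to approximations of $1-1_E$. By (\ref{eq:BM}), $\vol(O)\ge uS(1-a/8)$. Together with (\ref{eq:collar}), this yields
\[
\frac{aS}2\le\sigma(\tr E)\le\frac{\vol(E\cap O)}u+\Per(E)+\frac{aS}8\le\Big(1+\frac{4R}h\Big)\Per(E)+\frac{aS}4 .
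\]
Since $h\le\sqrt{3\lambda}\le CR$, the first bound follows.

{\bf The other bounds.}
Apply the divergence theorem on $E$ to the field $z-z_0$, where $z_0$ is the center of a largest inscribed ball. This gives
\begin{equation}\label{eq:trace}
r\,\sigma(\tr E)\le n\,\vol(E)+D\,\Per(E).
\end{equation}
By (\ref{eq:KLS}), $\vol(E)\le C\sqrt\lambda\,\Per(E)$. Since $D\le Cn\sqrt\lambda$, the second bound follows.

If the curvature is at most $\cC$, let $\Pi$ be the nearest-point map onto $K_{-1/\cC}$.
The field $\cC(z-\Pi z)$ is $\cC$-Lipschitz, equals $-n_x$ on $\partial K$, and has length at most $1$ on $K$. Hence
\begin{equation}\label{eq:traceC}
\sigma(\tr E)\le\cC n\,\vol(E)+\Per(E).
\end{equation}
Next put $\omega=\vol(E)/V$. Apply (\ref{eq:transport}) with $\rho_0=1_E$, $\rho_1=\omega1_K$ and $R=D$, and let $t\to0$.
This gives the familiar consequence of the Brunn--Minkowski inequality
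\[
D\,\Per(E)\ge nV(\omega^{1-1/n}-\omega).
\]
If $\omega\le a$, then $n\,\vol(E)\le D\,\Per(E)/\theta$. Substituting this into (\ref{eq:trace}) and (\ref{eq:traceC}) gives the last two bounds.
If $a<\omega\le1/2$, concavity of $\omega^{1-1/n}-\omega$ gives $D\,\Per(E)\ge nVa\theta/2\ge r\theta\,aS/2$.
This implies both bounds as well, since $r\ge1/\cC$ under the curvature hypothesis.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cond}]
Each quantity in (\ref{eq:phis}) is at most $C$. So in the definition of $\cut(A)$, we need only consider sets $E$ with $\sigma(A\triangle\tr E)\le aS/2$.
The traces of $E$ and $K\setminus E$ then both have $\pi$-measure at least $a/2$. Apply Lemma~\ref{lem:iso} to the one of smaller volume.
\end{proof}

\section{Mixing time}

We write $\|\cdot\|$ for the norm in $L^2(\pi)$, and use the following form of Cheeger's inequality.
Let $\nu\le\mu_K$ be symmetric, and let $g\ge0$ be bounded.
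Suppose that $\nu(A\times A^c)\ge\varphi\,\sigma(A)$ for each set $A=\{g>t\}$, $t\ge0$, with $\pi(A)>\delta$. Then
\begin{equation}\label{eq:cheeger}
\|g\|^2\le\frac{\nu((g(x)-g(y))^2)}{\varphi^2S}+2\delta\|g\|_\infty^2 .
\end{equation}
Indeed, integrating over the level sets of $g^2$ gives $2\varphi S(\|g\|^2-\delta\|g\|^2_\infty)\le\nu(|g(x)^2-g(y)^2|)$, and (\ref{eq:cheeger}) follows by Cauchy--Schwarz.

\subsection{Warm starts}

Conductance alone does not detect the factor $\Lambda$.
We gain it by stretching the body, which shows that each of about $\Lambda$ ranges of chord slopes suffices for mixing by itself.

\begin{lemma}\label{lem:poincare}
For bounded $f$ and $0<\delta\le1/2$,
\[
\Var_\pi f\le C\,\frac T\Lambda\log^2(1/\delta)\,\cE(f)+C\delta\|f\|_\infty^2 .
\]
\end{lemma}
\begin{proof}
Let $e$ attain the minimum that defines $\alpha$, and put $F(x,y)=(f(x)-f(y))^2$.
Subtract a median from $f$, and apply (\ref{eq:cheeger}) with $\nu=\mu_K^e$ to the positive and negative parts.
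Theorem~\ref{thm:cut} and the first bound in (\ref{eq:phis}) give
\begin{equation}\label{eq:weak}
S\,\Var_\pi f\le CT\log^2(1/\delta)\,\mu_K^e(F)+16\,\delta S\|f\|_\infty^2 .
\end{equation}
This holds for every body and every unit vector. It proves the lemma when $\alpha\ge1/2$, so assume $\alpha<1/2$.

We first show that a uniform point $z\in K$ has
\begin{equation}\label{eq:thin}
\Var(z\cdot e)\le C\alpha^2\lambda .
\end{equation}
On the projection of $K$ onto $e^\perp$, let $u$ be the height of the upper boundary and $w$ the thickness. Then $\int|\nabla u|\le\alpha S$.
Since $\|e\|_K\ge1/2$, inequality (\ref{eq:BM}) shows that the mean thickness at $z$ is at most $8h$. So $w\le80h$ with probability at least $0.9$.
The log-concave function $\min(w,80h)$ therefore has integral at least $0.9V$, and its normalization has covariance at most $2\lambda I$.
By (\ref{eq:KLS}), there is a number $m$ with
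\[
\int|u-m|\min(w,80h)\le C\sqrt\lambda\,h\,\alpha S=C\alpha\sqrt\lambda\,V .
\]
Hence, with probability at least $0.8$, we have $|z\cdot e-m|\le80h+C\alpha\sqrt\lambda\le C\alpha\sqrt\lambda$, where we used $\alpha\ge1/\sqrt{3T}$.
The density of $z\cdot e$ is at most $\Var(z\cdot e)^{-1/2}$, so (\ref{eq:thin}) follows.

For integers $0\le j\le\log_2(1/\alpha)$, let $K_j$ be $K$ stretched by the factor $2^j$ along $e$, and identify $\partial K_j$ with $\partial K$.
The surface measure of $K_j$ is $((n_x\cdot e)^2+4^j|n_x\wedge e|^2)^{1/2}d\sigma$. It dominates $\sigma$ and has mass at most $2S$.
The volume of $K_j$ is $2^jV$, and its covariance is at most $C\lambda I$ by (\ref{eq:thin}). Thus $T(K_j)\le C4^{-j}T$.
Changing variables in both $z$ and $v$ in (\ref{eq:edge}), we find
\[
\mu^e_{K_j}(F)=4^j\beta\int_K\E\left[\chi_j\,\frac{F(x^-,x^+)}\tau\right]dz,\qquad
\chi_j=1\{2^j|v\cdot e|\ge\eta_0\}\exp\Big(-\frac{4^j-1}2(v\cdot e)^2\Big).
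\]
We have $\sum_j\chi_j\le C$ pointwise. Apply (\ref{eq:weak}) to each $K_j$, where its left side is at least $S\,\Var_\pi f$.
Averaging over the at least $c\Lambda$ values of $j$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:decay}
Let $B\ge1$ and $\delta\ge0$, and suppose that $\Var_\pi f\le B\cE(f)+\delta\|f\|_\infty^2$ for all bounded $f$. Then every bounded $f$ with mean zero satisfies
\[
\|P^kf\|^2\le\exp\Big(-\frac{ck}{B+T/n}\Big)\|f\|^2+C\delta\|f\|_\infty^2 .
\]
For the lazy chain, the same holds without the term $T/n$.
\end{lemma}
\begin{proof}
Let $B'=B+T/n$. For any bounded $g$, the function $\psi$ of Lemma~\ref{lem:period} satisfies
\[
\Big(\int|g|\,d\pi\Big)^2\int\psi\,d\pi\le2\int\psi g^2d\pi+2\Var_\pi|g| .
\]
Since $\cE(|g|)\le\cE^+(g)$, it follows that $\|g\|^2\le CB'\cE^+(g)+C\delta\|g\|_\infty^2$.
Apply this to $f_2=(f-Pf)/2$, and apply the hypothesis to $f_1=(f+Pf)/2$.
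We have $f=f_1+f_2$ and $\cE(f_1)+\cE^+(f_2)=(\|f\|^2-\|Pf\|^2)/2$. Therefore
\[
\|f\|^2\le CB'\big(\|f\|^2-\|Pf\|^2\big)+C\delta\|f\|_\infty^2 .
\]
Now iterate, noting that $P$ does not increase $\|f\|_\infty$.
For $\bar P=(I+P)/2$, use instead $\|f\|^2-\|\bar Pf\|^2\ge\cE(f)/2$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:warm}]
Combine Lemmas~\ref{lem:poincare} and~\ref{lem:decay} with $\delta=c\epsilon^2/M^2$ and $f=dQ_0/d\pi-1$.
Here $T/\Lambda\ge c$, $\|f\|_\infty\le M$, and the total variation distance is at most the $L^2$ distance between the densities.
\end{proof}

\subsection{Cold starts}

\begin{proof}[Proof of Theorem~\ref{thm:cold}]
Put $N=n^2\sqrt\lambda D/r^2$. The facts in the introduction show that $n^2\lambda/r^2$, $nD^2/r^2$ and $n^{3/2}$ are all at most $CN$.
Use (\ref{eq:cheeger}) and Lemma~\ref{lem:decay} with $\delta=0$, together with the first two bounds in (\ref{eq:phis}). For $f$ with mean zero, they give
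\begin{equation}\label{eq:gap}
\|P^kf\|\le\exp\Big(-ck\max\Big(\frac{h^2}{D^2},\frac{r^2}{n^2\lambda}\Big)\Big)\|f\|\le e^{-ck/N}\|f\| .
\end{equation}
It remains to bound the time $k_0$ at which the density first has squared norm less than $16e$.

{\bf Case (a).}
Let $f_k=dQ_k/d\pi$ and $I_k=\|f_k\|^2$. The sequence $I_k$ is nonincreasing and $I_0\le M$.
Let $\Phi(a)$ be the infimum of $\mu_K(A\times A^c)/\sigma(A)$ over $0<\pi(A)\le a$.
The function $g=\max(f_k,f_{k+1})$ satisfies
\[
(g(x)-g(y))^2\le(f_k(x)-f_{k+1}(y))^2+(f_{k+1}(x)-f_k(y))^2 .
\]
Since $f_{k+1}=Pf_k$, each term on the right has integral $I_k-I_{k+1}$ against $\mu_K/S$. So $\cE(g)\le I_k-I_{k+1}$.
As $\int g\,d\pi\le2$, the function $(g-I_k/8)_+$ has squared norm at least $I_k/2$ and is positive on a set of measure at most $16/I_k$.
By (\ref{eq:cheeger}),
\[
I_{k+1}\le\big(1-\Phi(16/I_k)^2/4\big)I_k\qquad\text{if }I_k\ge16e .
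\]
Thus $I_k$ spends at most $5\Phi(e^{-j})^{-2}$ steps in $[16e^j,16e^{j+1})$.
By Theorem~\ref{thm:cut} and the second and third bounds in (\ref{eq:phis}),
\begin{equation}\label{eq:burn}
k_0\le5\!\!\sum_{1\le j\le\log M}\!\!\Phi(e^{-j})^{-2}
\le\frac C{r^2}\sum_{1\le j\le\log M}\Big(D^2+n^2\min\Big(\lambda,\frac{D^2}{j^2}\Big)\Big)
\le CN+C\frac{D^2}{r^2}\log M .
\end{equation}
Together with (\ref{eq:gap}), this proves (a).

{\bf Case (b).}
A step from the starting point $x$ has length at least $2\rho\cos\phi_{xy}$, and
\[
P_x(\cos\phi_{xy}\le u)=1-(1-u^2)^{(n-1)/2}\le nu^2 .
\]
Condition the first step on $\cos\phi_{xy}>u=\sqrt{\epsilon/(2n)}$. This changes its law by at most $\epsilon/2$.
By (\ref{eq:kernel}), the conditioned law is at most $M\pi$ with $M=2S/(\vol(B^{n-1})(2\rho u)^{n-1})$.
Since $S\le2n\,\vol(B^{n-1})D^{n-1}$, we have
\begin{equation}\label{eq:firststep}
\log M\le Cn\log\frac{nD}{\rho\epsilon}.
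\end{equation}
Now apply (a), using $nD^2/r^2\le CN$ to absorb the dependence on $\epsilon$.

{\bf Case (c).}
It suffices to start from a point, so (\ref{eq:firststep}) holds with $\rho=1/\cC$.
Split the first sum in (\ref{eq:burn}) at $j_0=n(1+\log(\cC r))$.
The terms with $j\le j_0$ contribute at most $CN+C(D/r)^2j_0$, as before.
For $j>j_0$, the last bound in (\ref{eq:phis}) gives $\Phi(e^{-j})^{-2}\le C(1+\cC^2D^2e^{-2j/n})$. These terms contribute at most $C\log M+CnD^2/r^2$.
Finally,
\[
\log M\le Cn\log(\cC r)+Cn\log\frac{nD}{r\epsilon}\le Cn\log(\cC r)+CN\log\frac1\epsilon .
\]
Hence $k_0\le CN\log(1/\epsilon)+C(D/r)^2n\log(\cC r)$, and (\ref{eq:gap}) completes the proof.
\end{proof}

\end{document}
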